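# An elementary proof of the presentation of reconstruction algebras of type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb D_{n,q}\subset \mathrm{GL}(2,\mathbb C)$ be a dihedral group whose quotient singularity has reduced fundamental cycle. Wemyss proved that the endomorphism ring of the special Cohen–Macaulay modules has two explicit presentations by a quiver with relations. We give a short proof, based on unique factorization in $\mathbb C[x,y]$. The relations are read as rules for division by $xy$, and one division property shows both that the arrows generate and that the relations suffice. The proof covers a one-parameter family of presentations containing both of Wemyss's.

## 1. Introduction

### Previous results

Wemyss introduced reconstruction algebras and found their relations for cyclic groups in [W1]. The main theorem of [W3], Theorem 4.11, does the same for the groups $\mathbb D_{n,q}$ with reduced fundamental cycle. Its proof has four parts.

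1. Riemenschneider's generators of the invariant ring [R] are factored along a quiver, using identities between dual continued fractions. A diagram chase then finds generators of the special modules [W3, §§2–3].
2. The numbers of arrows and relations are taken from [W2]. They are computed there by intersection theory on the minimal resolution, through Van den Bergh's derived equivalence [V].
3. Candidate arrows are shown to be irreducible, and candidate relations are shown, vertex by vertex, to be independent [W3, §4].
4. A theorem of Buan, Iyama, Reiten and Smith [BIRS] gives the presentation of the completed algebra, and one passes to associated graded rings.

The special modules were found independently by Nolla de Celis [N]. Later, Iyama and Wemyss [IW2] described the special modules for a large class of star-shaped singularities using weighted projective lines. They also gave relations for a family whose quiver is the double of the quiver of a canonical algebra. For dihedral groups this is the case $n/q=[3,2,\dots,2]$. I know of no proof of the full theorem other than the one in [W3].

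### What is new

We prove the full theorem without any of the four parts above. The proof of the isomorphism (§§3–5) quotes no results. It needs no resolution, Ext group or completion, and no advance knowledge of generators of the invariant ring or of the modules. From the theory of continued fractions it uses only the defining recursion. It also yields a presentation for every $\lambda\in\mathbb C$, where Wemyss's two presentations are $\lambda=1$ and $\lambda=\frac12$.

The quiver, the relations and the polynomials attached to the arrows are Wemyss's. Inverting an element and then proving a saturation statement is a standard device in commutative algebra. The new ingredient is Proposition 4, which derives such a statement directly from the relations.

That our modules are exactly the special ones becomes a short corollary (§6). Only there do we quote standard facts about special modules, all of which are also used in [W3].

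## 2. Statement

### The group and the modules

Let $1<q<n$ be coprime, with Hirzebruch–Jung expansion $n/q=[\alpha_1,\dots,\alpha_N]$. This means that all $\alpha_t\ge2$ and that there are integers
$$n=i_0>q=i_1>\dots>i_N=1>i_{N+1}=0,\qquad i_{t-1}+i_{t+1}=\alpha_ti_t .$$
We assume $\alpha_1\geq3$, or equivalently $n>2q$. This is the hypothesis "$\nu=0$", or "reduced fundamental cycle", of [W3]. Put
$$m=n-q,\qquad r=n-2q>0 .$$

The group $G=\mathbb D_{n,q}$ is generated by
$$\psi=\begin{pmatrix}\varepsilon&0\\0&\varepsilon^{-1}\end{pmatrix},\qquad \sigma=\begin{pmatrix}0&\zeta\\ \zeta&0\end{pmatrix},$$
where $\varepsilon$ and $\zeta$ are roots of unity of orders $2q$ and $4m$. In the notation of [R, W3], $\sigma=\tau\varphi_{4m}$ for even $m$. For odd $m$ we have $\sigma=\tau\varphi_{2m}$, and then $\langle\sigma^2\rangle=\langle\varphi_{2m}\rangle$.

For a character $\chi:G\to\mathbb C^*$, let $S_\chi\subset\mathbb C[x,y]$ be the space of semi-invariants of character $\chi$. It is a module over $R=\mathbb C[x,y]^G$. The polynomials
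$$z=xy,\qquad u_\pm=x^q\pm y^q$$
are pairwise coprime and satisfy $u_+^2-u_-^2=4z^q$. They are semi-invariants, on which $(\psi,\sigma)$ acts by the scalars
$$z:\ (1,\zeta^2),\qquad u_\pm:\ (-1,\pm\zeta^q). \tag{1}$$
Since $\zeta^{2m}=-1$, we see that:

- $z^\ell$ is invariant if and only if $2m\mid\ell$;
- $u_\pm$ and $z^mu_\mp$ have the same character;
- $z^ru_+u_-$ and $u_\pm^2/z^q$ are invariant.

Let $\chi_0$, $\chi_\pm$ and $\chi_t$ $(1\le t\le N)$ be the characters of $1$, $u_\pm$ and $z^{i_t}$. They are distinct. Put $M_s=S_{\chi_s}$ and
$$T=M_0\oplus M_+\oplus M_-\oplus M_1\oplus\dots\oplus M_N .$$
These summands are the modules $R$, $W_\pm$, $W_{i_t}$ of [W3].

### The algebra

As in [W3], paths and maps are composed from left to right. Put $\beta_1=\alpha_1-3$, and $\beta_t=\alpha_t-2$ for $t\geq2$. The quiver $Q$ has vertices $0,+,-,1,\dots,N$, and "vertex $N+1$" means vertex $0$. Its arrows are
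$$p_\pm:0\to\pm,\qquad c_\pm:\pm\to1,\qquad a_\pm:1\to\pm,\qquad b_\pm:\pm\to0,$$
and, for $1\le t\le N$,
$$c_t:t\to t+1,\qquad a_t:t+1\to t,\qquad k_{t,j}:t\to0\quad(1\le j\le\beta_t).$$

Fix $\lambda\in\mathbb C$ and write
$$P_\pm=p_\pm c_\pm,\qquad C_1=\lambda P_++(1-\lambda)P_-,\qquad C_{t+1}=C_tc_t,\qquad A_t=a_Na_{N-1}\cdots a_t .$$
Thus $A_t$ and $C_t$ go from $0$ to $t$. Let $\omega_1=a_+c_+$, and $\omega_t=a_{t-1}c_{t-1}$ for $t\geq2$. List all the arrows $k_{t,j}$ in lexicographic order as $\kappa_1,\dots,\kappa_L$, with tails $t_1,\dots,t_L$.

Let $D=D_\lambda$ be the quotient of $\mathbb CQ$ by the following relations.

**(R1)** $\;P_+-P_-=4A_1$.

**(R2)** $\;p_+b_+=p_-b_-,\qquad a_+c_+=a_-c_-,\qquad b_\pm p_\pm=c_\pm a_\pm$.

**(R3)** For each $1\le t\le N$,
$$\omega_t=k_{t,1}A_t,\qquad k_{t,j}C_t=k_{t,j+1}A_t\ \ (1\le j<\beta_t),\qquad k_{t,\beta_t}C_t=c_ta_t .$$
If $\beta_t=0$, this is the single relation $\omega_t=c_ta_t$.

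**(R4)** At vertex $0$,
$$p_+b_+=A_{t_1}\kappa_1,\qquad C_{t_j}\kappa_j=A_{t_{j+1}}\kappa_{j+1}\ \ (1\le j<L),\qquad C_{t_L}\kappa_L=a_Nc_N .$$
If $L=0$, this is the single relation $p_+b_+=a_Nc_N$.

These are the relations of [W3, Definition 4.4]. Here (R1) and (R2) are the relations 1–4 and Step 0 there, while (R3) and (R4) are Steps $1,\dots,N$ sorted by base vertex. The notation corresponds as follows.

| here | $p_\pm$ | $c_\pm$ | $a_\pm$ | $b_\pm$ | $c_t$ | $a_t$ | $\kappa_j$ | $A_t$ | $C_t$ |
|---|---|---|---|---|---|---|---|---|---|
| [W3] | $c_{0\pm}$ | $c_{\pm1}$ | $a_{1\pm}$ | $a_{\pm0}$ | $c_{t\,t+1}$ | $a_{t+1\,t}$ | $k_{j+1}$ | $A_{0t}$ | $C_{0t}$ |

The value $\lambda=1$ gives the moduli presentation $D_{n,q}$, and $\lambda=\frac12$ gives the symmetric presentation $D'_{n,q}$.

**Theorem 1.**

(a) *For every $\lambda\in\mathbb C$ there is an isomorphism $D_\lambda\cong\operatorname{End}_R(T)$. In particular $D_{n,q}\cong\operatorname{End}_R(T)\cong D'_{n,q}$.*

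(b) *The modules $M_s$ are precisely the indecomposable special Cohen–Macaulay modules.*

As in [W3], part (b) is understood after completion at the origin.

## 3. The homomorphism

**Lemma 2.** *If $S_\chi$ contains two coprime polynomials, then $\operatorname{Hom}_R(S_\chi,S_{\chi'})=S_{\chi'\chi^{-1}}$, acting by multiplication.*

*Proof.* Let $\theta:S_\chi\to S_{\chi'}$ be $R$-linear, and let $f,g\in S_\chi$ with $f\neq0$. Both $f^{|G|}$ and $f^{|G|-1}g$ lie in $R$, so
$$f^{|G|}\theta(g)=\theta(f^{|G|}g)=f^{|G|-1}g\,\theta(f).$$
Hence $\theta$ is multiplication by the rational function $\theta(f)/f$. In lowest terms, its denominator divides every element of $S_\chi$, so it is constant. ∎

Define pairs of polynomials $w_t,\gamma_t$ recursively by
$$w_1=\lambda u_+^2+(1-\lambda)u_-^2,\qquad\gamma_0=u_+u_-,\qquad \gamma_t=\gamma_{t-1}w_t^{\beta_t},\qquad w_{t+1}=w_t\gamma_t .$$
They are homogeneous. They are coprime to $z$, because $w_1\equiv x^{2q}+y^{2q} \pmod z$.

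Put $r_0=r$, and $r_t=i_t-i_{t+1}>0$ for $1\le t\le N$. The recursion for the $i_t$ says that
$$r_{t-1}=r_t+\beta_ti_t\qquad(1\le t\le N). \tag{2}$$
Label the arrows by
$$\phi(p_\pm)=\phi(c_\pm)=u_\pm,\qquad \phi(a_\pm)=\phi(b_\pm)=z^ru_\mp,$$
$$\phi(a_t)=z^{r_t},\qquad\phi(c_t)=\gamma_t,\qquad\phi(k_{t,j})=z^{r_{t-1}-ji_t}\gamma_{t-1}w_t^{j-1},$$
and extend multiplicatively and linearly. Then $\phi(A_t)=z^{i_t}$ and $\phi(C_t)=w_t$.

*The labels satisfy the relations.* Relation (R1) is the identity $u_+^2-u_-^2=4z^q$. Every term of (R2) has label $z^ru_+u_-$. For the others, put
$$\xi_t=w_t/z^{i_t},\qquad \mu_{t,j}=z^{r_{t-1}}\gamma_{t-1}\xi_t^{\,j}.$$
By (2), $\mu_{t,\beta_t}=z^{r_t}\gamma_t=\mu_{t+1,0}$. The terms of (R3) and (R4) have labels
$$p_+b_+\mapsto\mu_{1,0},\qquad \omega_t\mapsto\mu_{t,0},\qquad c_ta_t,\ a_tc_t\mapsto\mu_{t,\beta_t},$$
$$k_{t,j}A_t,\ A_tk_{t,j}\mapsto\mu_{t,j-1},\qquad k_{t,j}C_t,\ C_tk_{t,j}\mapsto\mu_{t,j}.$$
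So these relations hold too.

*The label of an arrow $s\to t$ has character $\chi_t\chi_s^{-1}$.* For $p_\pm,c_\pm,a_\pm,b_\pm,a_t$ this follows from (1). Also by (1), $\mu_{1,0}$ and $\xi_1$ are invariant. Since $\mu_{t+1,0}=\mu_{t,0}\xi_t^{\beta_t}$ and $\xi_{t+1}=\xi_t\mu_{t+1,0}$, all $\xi_t$ and $\mu_{t,j}$ are invariant. Thus the cycles $a_tc_t$ and $A_tk_{t,j}$ have invariant labels, which proves the claim for $c_t$ and $k_{t,j}$.

In particular, we have coprime pairs
$$z^{i_t},\,w_t\in M_t\quad(1\le t\le N),\qquad\qquad u_\pm,\,z^mu_\mp\in M_\pm, \tag{3}$$
and $1\in M_0$. By Lemma 2, $\operatorname{End}_R(T)$ is therefore the matrix algebra
$$\Lambda=(\Lambda_{st}),\qquad \Lambda_{st}=S_{\chi_t\chi_s^{-1}},$$
and the labels define a homomorphism $\phi:D\to\Lambda$. We shall show that it is bijective.

Give each arrow the degree of its label, which is positive. Then $D$ and $\phi$ are graded, and the degree zero part of $D$ is spanned by the trivial paths $e_s$. We call an element *homogeneous* if it lies in a single degree and in a single space $e_sDe_t$.

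## 4. Division by powers of $z$

For a vertex $s$ and an integer $\ell\geq0$, let
$$F_s^\ell=\{d\in e_sD:\ z^\ell\text{ divides every entry of }\phi(d)\}.$$
This is a right ideal, spanned by homogeneous elements.

An element $g\in e_sDe_t$ has *order* $\ell$ if $\phi(g)$ is $z^\ell$ times a polynomial coprime to $z$. In that case, for $d\in e_tD$ and $h\ge0$,
$$gd\in F_s^{\ell+h}\iff d\in F_t^h. \tag{4}$$
We call $g$ *saturated* if $\phi(g)=z^\ell$ and $F_s^\ell=gD$. In other words, divisibility by $g$ in $D$ can be tested on labels. By (4), a composite of saturated elements is saturated.

The next lemma plays the role of carrying a digit.

**Lemma 3.** *Let $g\in e_sDe_t$ have order $\ell$, and let $J$ be a subspace with*
$$J\subseteq F_s^{\ell+h}\subseteq gD+J\qquad\text{and}\qquad gF_t^h\subseteq J .$$
*Then $F_s^{\ell+h}=J$.*

*Proof.* Suppose $gd+d'\in F_s^{\ell+h}$, with $d\in e_tD$ and $d'\in J$. Then $d\in F_t^h$ by (4), so $gd\in J$. ∎

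Define elements of $e_1De_0$ by
$$E_\pm=a_\pm b_\pm,\qquad B=\tfrac14(E_--E_+).$$
Their labels are $\phi(E_\pm)=z^{2r}u_\mp^2$ and $\phi(B)=z^{2r+q}$.

**Proposition 4.** *The elements $a_N,\dots,a_1$ and $B$ are saturated, and $F_1^r=a_+D+a_-D$.*

*Proof.* **Step 1: the arrow $a_N$.** Its label is $z$. Write $\equiv$ for congruence modulo the right ideal $a_ND$, which contains $A_1,\dots,A_N$. By (R1), (R2) and (R4),
$$P_\pm\equiv C_1,\qquad p_\pm b_\pm\equiv0,\qquad C_tk_{t,j}\equiv0 .$$
Hence
$$C_1a_\pm\equiv p_\pm c_\pm a_\pm=p_\pm b_\pm p_\pm\equiv0 .$$
Moreover $C_{t+1}a_t\equiv0$ for $1\le t\le N$, by induction on $t$. Indeed, by (R3) the element $C_{t+1}a_t=C_tc_ta_t$ equals either $C_tk_{t,\beta_t}C_t$ or $C_t\omega_t$, and $\omega_t$ begins with $a_{t-1}$ (with $a_+$ if $t=1$).

Put $Y=C_{N+1}\in e_0De_0$. We have just shown that $Ya_N\equiv0$, so left multiplication by $Y$ preserves congruences. Consider the elements
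$$Y^jg,\qquad j\geq0,\quad g\in\{e_0,p_+,p_-,C_1,\dots,C_N\}.$$
By the congruences above, multiplying one of them on the right by an arrow gives, modulo $a_ND$, either zero or another of them. So they span $e_0D/a_ND$.

These elements have order $0$, and those ending at a given vertex have distinct degrees. A homogeneous $d\in F_0^1$ is therefore congruent to a scalar multiple of one of them, and the scalar is zero because $z\mid\phi(d)$. Thus $F_0^1=a_ND$.

**Step 2: from vertex $N$ down to vertex $1$.** Fix $1\le t\le N$ and assume that $a_N,\dots,a_t$ are saturated. Then
$$F_{t+1}^{r_t}=a_tD,\qquad F_0^{i_t}=A_tD .$$
Put $J_0=a_{t-1}D$ if $t>1$, and $J_0=a_+D+a_-D$ if $t=1$. Write $\beta=\beta_t$ and set
$$J_j=J_0+k_{t,1}D+\dots+k_{t,j}D,\qquad\ell_j=r_{t-1}-ji_t\qquad(0\le j\le\beta).$$
Then $k_{t,j}$ has order $\ell_j$ and $J_j\subseteq F_t^{\ell_j}$. Also $\ell_\beta=r_t$ by (2). The relations (R3) give
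$$c_ta_t\in J_\beta,\qquad k_{t,j}A_t\in J_{j-1}\quad(1\le j\le\beta).$$

Since $r_t>0$, the space $F_t^{r_t}$ lies in positive degrees. Listing the arrows that leave $t$, we get $F_t^{r_t}\subseteq c_tD+J_\beta$. Lemma 3 with $g=c_t$ and $h=r_t$ gives $F_t^{\ell_\beta}=J_\beta$.

If $F_t^{\ell_j}=J_j$ for some $j\geq1$, then $F_t^{\ell_{j-1}}\subseteq k_{t,j}D+J_{j-1}$. Lemma 3 with $g=k_{t,j}$ and $h=i_t$ gives $F_t^{\ell_{j-1}}=J_{j-1}$.

Hence $F_t^{r_{t-1}}=J_0$. For $t>1$ this says that $a_{t-1}$ is saturated, so the descending induction on $t$ continues. For $t=1$ it says that $F_1^r=a_+D+a_-D$.

**Step 3: the element $B$.** By (R2),
$$\omega_1a_\pm=a_\pm c_\pm a_\pm=E_\pm p_\pm. \tag{5}$$
Multiplying on the right by $c_\pm$ gives $E_+P_+=\omega_1^2=E_-P_-$. By (R1), therefore,
$$E_+A_1=\tfrac14(E_+P_+-E_+P_-)=\tfrac14(E_--E_+)P_-=BP_-. \tag{6}$$

The arrows $a_+$ and $a_-$ have equal degree, and the only arrows leaving $\pm$ are $c_\pm$ and $b_\pm$. So a homogeneous element of $F_1^r=a_+D+a_-D$ either is a scalar multiple of $a_+$ or $a_-$, or lies in $\omega_1D+E_+D+E_-D$. Since $a_\pm$ has order $r<2r$, it follows that
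$$F_1^{2r}\subseteq\omega_1D+E_+D+E_-D .$$
By (5), Lemma 3 applies with $g=\omega_1$, which has order $r$, and $h=r$. It gives
$$F_1^{2r}=E_+D+E_-D=E_+D+BD .$$
By (6) and the equality $F_0^q=A_1D$, Lemma 3 applies again with $g=E_+$, which has order $2r$, and $h=q$. It gives $F_1^{2r+q}=BD$. ∎

## 5. Proof of Theorem 1(a)

We show that $\phi:e_sDe_t\to\Lambda_{st}$ is bijective for all vertices $s$ and $t$.

### Injectivity for $s\neq\pm$

The saturated elements $a_N,\dots,a_1,B$ form a cycle through the vertices $0,N,\dots,1$. Let $Z_s$ be this cycle based at $s$. Its label is $z^{q}z^{2r+q}=z^{2m}$, and all its powers are saturated. So an element of $e_sD\cap\ker\phi$ lies in $Z_s^jD$ for every $j$. By the grading it is zero.

### Surjectivity for $s\neq\pm$

We first claim that for any vertex $t$ and any $f\in M_t$,
$$z^{2mj}f\in\phi(e_0De_t)\qquad\text{for all large }j. \tag{7}$$
By (1), $f$ is fixed by $\psi^2$, so it lies in $\mathbb C[x^q,y^q,xy]=\mathbb C[u_+,u_-,z]$. Monomials in $u_+,u_-,z$ are semi-invariants, so we may assume that $f$ is such a monomial.

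The cycles $p_+b_+$ and $A_1E_\mp$ at vertex $0$ have labels $z^ru_+u_-$ and $z^{2r+q}u_\pm^2$. Dividing $f$ by a suitable product of these labels leaves $z^\ell$, $z^\ell u_+$ or $z^\ell u_-$ with $\ell\in\mathbb Z$, still of character $\chi_t$. By (1), up to an integer power of $z^{2m}=\phi(Z_0)$, this quotient is

- $1=\phi(e_0)$, if $t=0$;
- $z^{i_t}=\phi(A_t)$, if $1\le t\le N$;
- $u_\pm=\phi(p_\pm)$ or $z^mu_\mp=\phi(A_1a_\pm)$, if $t=\pm$.

This proves (7).

Now let $f\in\Lambda_{st}$ with $s\ne\pm$, and put $A_0=e_0$. Applying (7) to $\phi(A_s)f\in M_t$ gives
$$\phi(Z_0^jA_s)\,f=\phi(d)$$
for some $j$ and some $d\in e_0De_t$. Since $Z_0^jA_s$ is saturated, $d=Z_0^jA_sd'$ with $d'\in e_sDe_t$. Cancelling the power of $z$ gives $f=\phi(d')$.

### The vertices $s=\pm$

We treat $s=+$. For $s=-$, exchange the signs.

Let $f\in\Lambda_{+t}$. The polynomial $\phi(a_+)f=z^ru_-f$ lies in $\Lambda_{1t}$, so it is the label of an element of $e_1De_t$. That element lies in $F_1^r$, so it equals $a_+d_++a_-d_-$ with $d_\pm\in e_\pm De_t$. Hence
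$$u_-\bigl(f-\phi(d_+)\bigr)=u_+\phi(d_-).$$
Since $u_+$ and $u_-$ are coprime, $f-\phi(d_+)=u_+f'$ for a polynomial $f'$, which necessarily lies in $\Lambda_{1t}$. Writing $f'=\phi(d')$ with $d'\in e_1De_t$, we get $f=\phi(d_++c_+d')$. This proves surjectivity.

Let $d\in e_+De_t$ lie in the kernel. It has no component of degree zero, so $d=b_+d_0+c_+d_1$ with $d_0\in e_0De_t$ and $d_1\in e_1De_t$. Then
$$z^ru_-\phi(d_0)=-u_+\phi(d_1),$$
so $\phi(d_0)\in u_+\Lambda_{+t}$. By surjectivity for $s=+$ and injectivity for $s=0$, we have $d_0=p_+d'$ for some $d'\in e_+De_t$. Now (R2) gives
$$d=c_+(a_+d'+d_1).$$
The element in brackets lies in $e_1De_t$ and has label zero, so it vanishes. Hence $d=0$. ∎

## 6. Proof of Theorem 1(b)

We use three standard facts about the completion $\widehat R=\mathbb C[[x,y]]^G$.

- A Cohen–Macaulay $\widehat R$-module $X$ is special if and only if $\operatorname{Ext}^1_{\widehat R}(X,\widehat R)=0$ [IW1, Theorem 2.7].
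- The isomorphism classes of non-free indecomposable special modules are in bijection with the exceptional curves of the minimal resolution [Wu, Theorem 1.2].
- For $G=\mathbb D_{n,q}$ there are $N+2$ such curves [B, Satz 2.11].

Each $M_t$ is a rank one summand of $\mathbb C[x,y]$, so its completion is Cohen–Macaulay and indecomposable. The completions are pairwise non-isomorphic. Indeed, Lemma 2 holds for power series with the same proof, and a semi-invariant of nontrivial character is not a unit. There are $N+2$ vertices $t\neq0$, so it suffices to show that $\operatorname{Ext}^1_R(M_t,R)=0$ for these $t$.

By part (a), $M_t$ is spanned by the labels of paths from $0$ to $t$. Closed subpaths have labels in $R$, so $M_t$ is generated over $R$ by the labels of paths with no repeated vertex.

- For $1\le t\le N$ these paths are $A_t$ and $P_\pm c_1\cdots c_{t-1}$. By (R1), the latter two are linear combinations of $C_t$ and $A_1c_1\cdots c_{t-1}$, and the last path is $A_t$ followed by a closed path.
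- For $t=\pm$ they are $p_\pm$, $A_1a_\pm$ and $P_\mp a_\pm$. By (R1), the last is a linear combination of $A_1a_\pm$ and $p_\pm(c_\pm a_\pm)$.

So $M_t$ is generated by the coprime pair $f,g$ listed in (3). By coprimality, the sequence
$$0\longrightarrow S_{\chi_t^{-1}}\xrightarrow{\ (g,\,-f)\ }R^2\xrightarrow{\ (f,\,g)\ }M_t\longrightarrow0$$
is exact. The module $S_{\chi_t^{-1}}$ contains the coprime polynomials $f^{|G|-1}$ and $g^{|G|-1}$, so its $R$-dual is $M_t$ by Lemma 2. Applying $\operatorname{Hom}_R(-,R)$ gives
$$\operatorname{Ext}^1_R(M_t,R)\cong M_t/(Rf+Rg)=0 .\qquad∎$$

## References

[B] E. Brieskorn, *Rationale Singularitäten komplexer Flächen*, Invent. Math. 4 (1968), 336–358.

[BIRS] A. B. Buan, O. Iyama, I. Reiten and D. Smith, *Mutation of cluster-tilting objects and potentials*, Amer. J. Math. 133 (2011), 835–887.

[IW1] O. Iyama and M. Wemyss, *The classification of special Cohen–Macaulay modules*, Math. Z. 265 (2010), 41–83; arXiv:0809.1958.

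[IW2] O. Iyama and M. Wemyss, *Weighted projective lines and rational surface singularities*, Épijournal Géom. Algébrique 3 (2019), Article 13; arXiv:1606.09445.

[N] Á. Nolla de Celis, *G-graphs and special representations for binary dihedral groups in GL(2,ℂ)*, Glasgow Math. J. 55 (2013), 23–57.

[R] O. Riemenschneider, *Die Invarianten der endlichen Untergruppen von GL(2,ℂ)*, Math. Z. 153 (1977), 37–50.

[V] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. 122 (2004), 423–455.

[W1] M. Wemyss, *Reconstruction algebras of type A*, Trans. Amer. Math. Soc. 363 (2011), 3101–3132; arXiv:0704.3693.

[W2] M. Wemyss, *The GL(2,ℂ) McKay correspondence*, Math. Ann. 350 (2011), 631–659; arXiv:0809.1973.

[W3] M. Wemyss, *Reconstruction algebras of type D (I)*, J. Algebra 356 (2012), 158–194; arXiv:0905.1154.

[Wu] J. Wunram, *Reflexive modules on quotient surface singularities*, Math. Ann. 279 (1988), 583–598.
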